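\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\divw}{\operatorname{div}_w}

\title{\bfseries UNDERLYING GRAPHS OF FLOOR DIAGRAMS:\\
A BIJECTION, GENERAL BOUNDS, AND HIGHER GENUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
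\maketitle
\vspace{-3em}

\begin{abstract}
Han and Sun used generating functions to show that the trees underlying
labeled floor diagrams of genus zero are as numerous as alternating trees,
and they raised the problem of finding a direct bijection. We construct one.
We then extend their count from the divergence bound $1$ to arbitrary
nonnegative bounds, which include those of all Hirzebruch surfaces. Finally,
for every constant bound $k\ge1$ and every fixed genus, we find the asymptotic
number of underlying graphs. In particular, for plane floor diagrams the
equality with the alternating count, which fails in positive genus, holds
asymptotically in every genus.
\end{abstract}

\section{Introduction}
Floor diagrams are the weighted acyclic graphs with which Brugall\'e and
Mikhalkin~\cite{BM} count curves on toric surfaces. Their labeled version is
due to Fomin and Mikhalkin~\cite{FM} for the plane, and was extended to other
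surfaces by Ardila and Block~\cite{AB}. Several diagrams may share one graph.
This paper is about the number of graphs.

A \emph{graph} will be connected and loopless, with multiple edges allowed.
Its vertex set is totally ordered, usually $[n]=\{1,\ldots,n\}$, and every
edge points toward its larger end. It has \emph{genus} $g$ if it has $n-1+g$
edges. Given nonnegative integer \emph{bounds} $k_v$, call the graph
\emph{feasible} if some weighting $w$ of its edges by positive integers
satisfies
\begin{equation}\label{eq:div}
 \divw(v)=\sum_{e\text{ leaving }v}w(e)-\sum_{e\text{ entering }v}w(e)\le k_v
 \qquad\text{for all }v.
\end{equation}
Plane curves correspond to $k_v=1$. For the $k$th Hirzebruch surface the
bounds are $k+s_v$ with $s_v\ge0$; see~\cite[Section~2.2]{AB}. A vertex of a
feasible tree is \emph{forced} if its bound is attained by every such
weighting, and \emph{free} otherwise. A graph is \emph{alternating} if each
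vertex is a source or a sink.

Write $\Fn$ for the set of trees on $[n]$ that are feasible for the bound $1$,
and $\An$ for the set of alternating trees on $[n]$.
Postnikov~\cite{Pos} proved that
$|\An|=\frac{1}{n2^{n-1}}\sum_{i=1}^n\binom ni i^{n-1}$. Han and
Sun~\cite[Theorem~1.1]{HS} recently proved that $|\Fn|=|\An|$, which
settled~\cite[Problem~7.4]{FM}. Their proof solves a differential equation,
and their paper closes with the problem of finding a direct bijection. Our
first theorem solves this problem.

\begin{theorem}\label{thm:bij}
For each $n\ge1$ and $j\in[n]$, the map $\Phi_j\colon\Fn\to\An$ of
Section~\ref{sec:bij} is a bijection. The vertex $j$ is free in $T$ if and only
if it is a sink of $\Phi_j(T)$. Both $\Phi_j$ and its inverse can be computed
in $O(n^2)$ steps.
\end{theorem}

The other two theorems remove the restrictions to bound $1$ and to genus zero.
Let $f(k_1,\ldots,k_n)$ be the number of feasible trees on $[n]$ for the given
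bounds.

\begin{theorem}\label{thm:bounds}
Let $\phi(t)=\sum_{k\ge0}p_kt^k$ be a real polynomial with $\phi(1)=1$. Then
\begin{equation}\label{eq:Cdef}
 C(z)=\sum_{n\ge1}\frac{z^n}{(n-1)!}
 \sum_{k_1,\ldots,k_n}p_{k_1}\cdots p_{k_n}\,f(k_1,\ldots,k_n)
\end{equation}
is determined by
\begin{equation}\label{eq:Ceq}
 C=z\,e^{C-\Lambda(C)},\qquad
 \Lambda(u)=\sum_{m\ge1}\frac{e^{-mu}}{m}
 \sum_{s\ge0}\frac{(mu)^{m+s}}{(m+s)!}\,[t^s]\phi(t)^m.
\end{equation}
In particular, for $n$ vertices of bound $k$, and with $\ell=k+1$,
\begin{equation}\label{eq:fk}
 f(k,\ldots,k)=\frac{(n-1)!}{n}\sum_{d\ge0}\frac{(-n)^d}{d!}
 \sum_{m_1,\ldots,m_d\ge1}\frac{(n-m)^{n-1-\ell m}}{(n-1-\ell m)!}
 \prod_{i=1}^d\frac{m_i^{\ell m_i-1}}{(\ell m_i)!},
\end{equation}
where $m=m_1+\cdots+m_d$ is restricted by $\ell m\le n-1$.
\end{theorem}

The inner sum in~\eqref{eq:Cdef} is homogeneous in the $p_k$. The theorem
therefore gives the sum of $f$ over the rearrangements of any sequence of
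bounds. For $k=2$, formula~\eqref{eq:fk} yields $1,1,3,15,109,1046,12525,\ldots$.

Now let $f^{(k)}_{n,g}$ count the graphs of genus $g$ on $[n]$ that are feasible
for the constant bound $k$. Let $a_{n,g}$ count the alternating graphs of genus
$g$ on $[n]$, and let $c_{n,g}$ count all connected simple ones. Wright~\cite{Wr}
showed that $c_{n,g}\sim w_g\,n^{n-2+3g/2}$ with explicit constants $w_g$.

\begin{theorem}\label{thm:genus}
For every $k\ge1$ there are $\rho_k,\beta_k>0$ such that, for each fixed $g\ge0$,
\begin{equation}\label{eq:asym}
 f^{(k)}_{n,g}\sim\beta_k^{\,1-g}\,(e\rho_k)^{-n}\,c_{n,g}
 \qquad(n\to\infty).
\end{equation}
Here $\rho_1^2e^{\rho_1+2}=4$ and $\beta_1=\sqrt{4+2\rho_1}$. For $k\ge2$, take
$\phi=t^k$, put $\Theta(u)=\log u-u+\Lambda(u)$, and let $u_k$ be the least
positive zero of $\Theta'$. Then $\rho_k=e^{\Theta(u_k)}$ and
$\beta_k=(-\Theta''(u_k))^{-1/2}$. Moreover,
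\begin{equation}\label{eq:alt}
 f^{(1)}_{n,g}\sim a_{n,g}\qquad\text{for each fixed }g\ge0.
\end{equation}
The same asymptotics hold if only simple graphs are counted.
\end{theorem}

For no $g\ge1$ can~\eqref{eq:alt} be improved to equality for all $n$, since
$f^{(1)}_{2,g}=0$ and $a_{2,g}=1$.

We take from~\cite{HS} the charge of a rooted tree, its recursion, and the
generating function with real labels together with its differential equation.
Section~\ref{sec:charge} recalls the charge. Section~\ref{sec:bij} builds the
bijection from promotion of linear extensions and an exchange of words.
Section~\ref{sec:gf} proves Theorem~\ref{thm:bounds}. There a factorization of
Wiener--Hopf type replaces the rational solution of~\cite{HS}, whose form is
particular to bound $1$. Section~\ref{sec:sing} finds the dominant singularity,
and Section~\ref{sec:genus} adapts Wright's reduction to cubic multigraphs to
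prove Theorem~\ref{thm:genus}.

\section{Charges along an edge}\label{sec:charge}
We need to know how a tree can pass from a forced vertex to a free one.

\begin{definition}
A rooted tree $(T,r)$ with bounds is \emph{admissible} if some positive integer
weighting satisfies~\eqref{eq:div} at all $v\ne r$. Its \emph{charge} $q(T,r)$
is then the largest value of $k_r-\divw(r)$ among these weightings.
\end{definition}

The maximum exists because the divergences sum to zero. Thus $T$ is feasible
exactly when $(T,r)$ is admissible with $q(T,r)\ge0$, and then $r$ is forced
exactly when $q(T,r)=0$. For bound $1$ the next lemma
is~\cite[Lemma~2.3]{HS}, and the proof is the same.

\begin{lemma}\label{lem:branch}
Let $(T_i,u_i)$ be the components of $T-r$, rooted at the neighbors of $r$, and
write $q_i$ for their charges. Then $(T,r)$ is admissible if and only if all
of them are admissible and $q_i\ge1$ for $u_i<r$. In that case
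\[
 q(T,r)=k_r+\sum_{u_i<r}q_i+\sum_{u_i>r}\min(q_i,-1).
\]
\end{lemma}

\begin{proof}
An edge $u_i\to r$ can carry precisely the weights $1,\ldots,q_i$, and an edge
$r\to u_i$ precisely the weights at least $\max(1,-q_i)$. These choices are
independent. Take the largest weights of the first kind and the smallest of
the second.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $u\to v$ be an edge of a tree $T$, and let $(T_u,u)$ and $(T_v,v)$ be the
rooted trees left by deleting it. Then $T$ is feasible with $u$ forced and $v$
free if and only if both are admissible, $q(T_u,u)=1$, and $q(T_v,v)\ge0$. Such
an edge always has weight $1$. No edge of a feasible tree leads from a free
vertex to a forced one.
\end{lemma}

\begin{proof}
Call the two charges $q_u$ and $q_v$. By Lemma~\ref{lem:branch}, $T$ is feasible
exactly when both trees are admissible, $q_u\ge1$, and $q_u+q_v\ge0$. The edge
then has weight at most $q_u$, and
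\[
 q(T,u)=q_u+\min(q_v,-1),\qquad q(T,v)=q_u+q_v.
\]
These agree if $q_v<0$. If $q_v\ge0$, then $v$ is free and $q(T,u)=q_u-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bij}}\label{sec:bij}
In this section every bound is $1$. We show that feasible trees and
alternating trees admit the same recursive decomposition.

\subsection{Sliding the root}
In the family of feasible trees, call the free vertices \emph{high}. In the
family of alternating trees, call the sinks high. All other vertices are
\emph{low}. A \emph{boundary edge} leads from a low vertex to a high one. In both
families, membership and the status of a vertex depend only on the oriented
tree, and no edge leads from high to low. For $n\ge2$, vertex $1$ is low and
vertex $n$ is high.

Let $s_i$ exchange the labels $i$ and $i+1$ if these vertices are not adjacent,
and do nothing otherwise. These involutions preserve both families. They are
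the standard factors of Sch\"utzenberger's promotion; see~\cite{St09}.

\begin{lemma}\label{lem:slide}
Fix $n\ge2$ and $j\in[n]$. In either family there is a bijection from the trees
$T$ on $[n]$ to the pairs $(T',i)$ in which $T'$ is a tree of the family with
boundary edge $i\to i+1$. The vertex $j$ is high in $T$ if and only if $i<j$.
\end{lemma}

\begin{proof}
Unless $i\to i+1$ is a boundary edge, $s_i$ exchanges the statuses of $i$ and
$i+1$. This is clear if they are not adjacent, and otherwise the two statuses
agree.

If $j$ is low, apply $s_j,s_{j+1},\ldots$ in turn. Stop just before the first
$s_i$ for which $i\to i+1$ is a boundary edge of the current tree $T'$. Each step
carries the low status up by one, and $n$ is always high, so the process stops.
Conversely, given $(T',i)$ with $i\ge j$, apply $s_{i-1},\ldots,s_j$. Each of
these acts on two vertices of which the larger is low, so no boundary edge is
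met, and $j$ is low at the end. The two procedures are mutually inverse.

If $j$ is high, apply $s_{j-1},s_{j-2},\ldots$ with the same stopping rule. By
the symmetric argument this gives each pair with $i<j$ exactly once.
\end{proof}

A \emph{split at $i$} is a pair $(L,U)$ of trees of the family whose vertex sets
partition $[n]$, where $U$ is rooted at a high vertex $i+1$, and $L$ is rooted
at a vertex $i$ that is either low or the only vertex of $L$. For alternating
trees, deleting the edge $i\to i+1$ is a bijection from pairs $(T',i)$ to
splits at $i$. For feasible trees we must also move some vertices from one side
to the other.

\subsection{Exchanging words}
A \emph{letter} is an admissible rooted tree with no edge entering its root.
Its charge is $1$ if it is a single vertex and at most $0$ otherwise. We compare
letters by their roots. A \emph{word} is a sequence of letters with disjoint
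vertex sets, and its charge is the sum of their charges. The \emph{run} of a
letter consists of that letter and the following ones, up to but excluding the
first larger letter. Every word is a concatenation of runs. A word is
\emph{good} if all its runs have positive charge.

Given an admissible $(T,r)$, the vertices with a directed path to $r$ span a
subtree in which labels decrease away from $r$. Deleting the edges of this
subtree leaves a letter at each of its vertices. List these letters in preorder,
visiting children in increasing order. We obtain $XW$, where $X$ is the letter
at $r$. The parent of a letter is the nearest larger letter to its left, and its
run consists of itself and its descendants. This is the classical
correspondence between monotone trees and permutations~\cite[Section~1.5]{EC1}.
By Lemma~\ref{lem:branch}, it is a bijection, preserving charge, from admissible
rooted trees to words $XW$ in which $X$ is the largest letter and $W$ is good.

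\begin{lemma}\label{lem:words}
A concatenation of good words is good. If $W$ is good and $0\le m\le q(W)$, then
$W$ has exactly one factorization $W_1W_2$ into good words with $q(W_1)=m$.
\end{lemma}

\begin{proof}
A run of $W_1W_2$ is either a run of $W_2$, or a run of $W_1$ followed by zero
or more runs of $W_2$. This proves the first claim. The runs of a suffix are runs
of the whole word, so every nonempty suffix of a good word is good and has
positive charge.

It follows that $W_1$ can only be the shortest prefix of $W$ of charge at least
$m$. That prefix has charge exactly $m$, since letters have charge at most $1$.
Its nonempty suffixes have positive charge by minimality. Each of its runs is
such a suffix or a run of $W$, so it is good.
\end{proof}

\begin{lemma}\label{lem:exchange}
For feasible trees, there is a bijection from pairs $(T',i)$ to splits at $i$.
\end{lemma}

\begin{proof}
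By Lemma~\ref{lem:edge}, deleting the edge $i\to i+1$ leaves an arbitrary pair
consisting of a tree $XV$ of charge $1$ rooted at $i$ and a tree $YW$ of
nonnegative charge rooted at $i+1$. Factor $W=W_1W_2$ into good words with
$q(W_1)=\max(0,-q(Y))$, and make the exchange
\[
 (XV,\;YW_1W_2)\longmapsto(XVW_2,\;YW_1).
\]
Since the roots are consecutive, the letters of $W_2$ are smaller than $X$. So
both new words represent admissible trees. The first has charge
$1+q(W_2)\ge1$. The second has charge $0$ if $q(Y)\le0$, and is a single vertex
otherwise. Now interchange the labels $i$ and $i+1$, which preserves the order
within each tree, and call the two trees $U$ and $L$.

Conversely, interchange the root labels of a split and write $U=XV'$ and
$L=YW_1$. The condition on $L$ says precisely that $q(W_1)=\max(0,-q(Y))$. The
condition on $U$ says that $q(V')\ge1-q(X)\ge0$. So $V'$ has a unique
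factorization $VW_2$ into good words with $q(XV)=1$. Returning $W_2$ to the
other tree inverts the exchange, by the uniqueness in Lemma~\ref{lem:words}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
We identify any ordered vertex set of size $n$ with $[n]$. For $n=1$ the map is
the identity. For $n\ge2$, define $\Phi_j(T)$ as follows.
\begin{enumerate}
\item Slide from $j$ to a pair $(T',i)$ by Lemma~\ref{lem:slide}.
\item Turn this pair into a split $(L,U)$ by Lemma~\ref{lem:exchange}.
\item Apply the map recursively to $L$ and to $U$, each at its root.
\item Join the two roots by an edge, and apply the inverse of
Lemma~\ref{lem:slide} for alternating trees.
\end{enumerate}
By induction, the third step is a bijection from feasible splits at $i$ to
alternating splits at $i$. Hence $\Phi_j$ is a bijection. On both sides $j$ is
high exactly when $i<j$. The recursion makes $n-1$ splits in all, and the
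slides, charges, and words needed for one split take $O(n)$ steps in either
direction.
\end{proof}

\begin{example}
Take $T=\{13,23,34\}$ and $j=4$. The free vertices are $3$ and $4$, so the slide
stops at $2\to3$. Here $X$ is the vertex $2$, $Y$ is the edge $34$, and $W=W_2$ is
the vertex $1$. The exchange gives $\{12\}$ and $\{34\}$, whence $U=\{13\}$ and
$L=\{24\}$. The recursion fixes both. Adding the edge $23$ and applying $s_3$
gives $\Phi_4(T)=\{14,23,24\}$. The other six values are
\[
\begin{array}{ll}
 \{12,23,34\}\mapsto\{12,13,14\},&\{14,24,34\}\mapsto\{14,24,34\},\\
 \{12,23,24\}\mapsto\{13,14,24\},&\{12,24,34\}\mapsto\{12,14,34\},\\
 \{14,23,34\}\mapsto\{13,23,24\},&\{13,24,34\}\mapsto\{13,14,23\}.
\end{array}
\]
\end{example}

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:gf}
All series in this section are formal. Following~\cite[Section~3]{HS}, put
\[
 F(x,t;z)=\sum_{n\ge1}z^n\sum_{j=1}^n
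 \frac{x^{j-1}(1-x)^{n-j}}{(j-1)!\,(n-j)!}
 \sum p_{k_1}\cdots p_{k_n}t^{q(T,j)},
\]
where the last sum is over all bounds and all admissible $(T,j)$ on $[n]$.
Equivalently, the root has the real label $x$ and the other labels are
integrated over $[0,1]$. For a Laurent series $h=\sum h_q(x)t^q$, write $h_+$ and
$h_-$ for the parts with $q>0$ and $q<0$, and define
\[
 (\cI h)(x)=\int_0^xh_+(y)\,dy+
 \int_x^1\Bigl(h_-(y)+t^{-1}\sum_{q\ge0}h_q(y)\Bigr)dy.
\]
By Lemma~\ref{lem:branch}, $\cI F$ counts one branch by its contribution to the
charge. The exponential formula gives
\begin{equation}\label{eq:F}
 F=z\phi(t)\exp(\cI F).
\end{equation}
Let $a=[t^0]F$ and $G=a+F_+$. Feasibility does not depend on the root, so
$G(x,1)=C$ for all $x$ by the binomial theorem. Differentiate~\eqref{eq:F} in $x$,
denoted by a prime, and then keep the nonnegative powers of $t$. As
in~\cite[Proposition~3.3]{HS}, we obtain
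\begin{equation}\label{eq:ode}
 F'=F\,(F_+-F_--C/t),\qquad G'=F_+\,(G-C/t).
\end{equation}
Noting that $C=z+O(z^2)$, set
\[
 M(x)=\exp\int_0^xF_+\,dy,\quad
 E(x)=\exp\int_0^x\Bigl(\frac Ct-a\Bigr)dy,\quad
 H=1-\frac{t\,G(0,t)}{C},\quad \alpha=\int_0^1a\,dy.
\]
The second equation in~\eqref{eq:ode} integrates to
\begin{equation}\label{eq:HM}
 1-tG(x,t)/C=H\,M(x).
\end{equation}
At $x=1$, equation~\eqref{eq:F} reads $F=z\phi M(1)$. This has no negative powers
of $t$, so it equals $G(1,t)$. Setting $t=1$, and then using~\eqref{eq:HM}, we get
\begin{equation}\label{eq:end}
 C=ze^{C-\alpha},\qquad \frac1{M(1)}=H+\frac{zt\phi}{C}.
\end{equation}
It remains to find $\alpha$.

\begin{lemma}\label{lem:WH}
With $J=E(1)-\frac Ct\int_0^1E\,dy$, we have
\begin{equation}\label{eq:WH}
 1-t\phi(t)\,e^{C/t-C}=HJ.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:HM}, $(E/M)'=(C/t-G)E/M=(C/t)HE$. Integrating and
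using~\eqref{eq:end} gives
\[
 E(1)\Bigl(H+\frac{zt\phi}{C}\Bigr)=1+H\,\frac Ct\int_0^1E\,dy.
\]
Finally, $zE(1)/C=e^{\alpha-C}e^{C/t-\alpha}=e^{C/t-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We take logarithms, as in Gessel's factorization of Laurent series~\cite{Ge}.
The left side of~\eqref{eq:WH}, $H$, and $J$ all lie in $\mathbb R[[t,z/t]]$ and
have constant term $1$. The series $H-1$ contains only positive powers of $t$,
and $e^\alpha J-1$ only negative powers. Hence $[t^0]\log(HJ)=-\alpha$, and
\[
 \alpha=\sum_{m\ge1}\frac1m[t^0]\bigl(t\phi(t)e^{C/t-C}\bigr)^m=\Lambda(C).
\]
With~\eqref{eq:end} this proves~\eqref{eq:Ceq}. For $\phi=t^k$ we have
$\Lambda(u)=\sum_{m\ge1}m^{\ell m-1}u^{\ell m}e^{-mu}/(\ell m)!$. Lagrange
inversion gives $[z^n]C=\frac1n[u^{n-1}]e^{nu-n\Lambda(u)}$, and expanding in
powers of $\Lambda$ gives~\eqref{eq:fk}.
\end{proof}

The case $p=1$ of the next corollary is the theorem of Han and Sun.

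\begin{corollary}\label{cor:sources}
Let $n\ge2$. Give each vertex independently the bound $1$ with probability
$p>0$, and the bound $0$ otherwise. The expected number of feasible trees is
$\sum_{T\in\An}p^{\,\#\{\text{sources of }T\}}$.
\end{corollary}

\begin{proof}
Put $A=C/z$. Here $G(0,t)=C-pz+pzt$, so $H=(1-t)(1+pt/A)$. Each coefficient of
$z^n$ in~\eqref{eq:WH} is a Laurent polynomial in $t$, so we may substitute
$t=-A/p$. This gives
\begin{equation}\label{eq:Ap}
 A(A-1+p)=p\,e^{z(A+p)},
\end{equation}
which determines $A$ from $A(0)=1$. Alternating trees rooted at a sink or at a
source, with weight $p$ for each source, have series
\begin{equation}\label{eq:UL}
 U(x)=z\exp\int_0^xL\,dy,\qquad L(x)=pz\exp\int_x^1U\,dy,
\end{equation}
where the single vertex is counted in both. Thus $U+L$ is constant in $x$ and
$(U/L)'=(U+L)U/L$. Comparing $U/L$ at $0$ and at $1$ shows that $U(1)/z$ also
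satisfies~\eqref{eq:Ap}.
\end{proof}

\section{The dominant singularity}\label{sec:sing}
From now on $\phi=t^k$ with $k\ge1$. Let $\rho$ be the radius of convergence of
$C$. Trees with at most one edge leaving each vertex are feasible, so
$(n-1)!\le f(k,\ldots,k)\le n^{n-2}$ and $1/e\le\rho\le1$. Write
$\vartheta=z\,d/dz$ and $\eps=\sqrt{1-z/\rho}$. We use $\Delta$-domains at $\rho$
and the transfer theorem as in~\cite[Chapter~VI]{FS}.

\subsection{Convergence on the boundary}
\begin{lemma}\label{lem:finite}
We have $C(\rho)\le2$. There is $\sigma_0>1$ such that
$\sup_xF(x,\sigma;\rho)<\infty$ whenever $1<\sigma<\sigma_0$.
\end{lemma}

\begin{proof}
The series $\alpha$ and $C$ are the exponential generating functions of feasible
trees with a forced root and with any root. We claim that $\alpha\le C/2$
coefficientwise. For $k=1$, equations~\eqref{eq:end} and~\eqref{eq:Ap} give
$\alpha=(C-z)/2$. For $k\ge2$, sum the divergences over the set $S$ of forced
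vertices. By Lemma~\ref{lem:edge}, $k|S|$ is the number of edges leaving $S$, so
$|S|<n/2$. Now~\eqref{eq:end} gives
$\vartheta C/C=1+\vartheta C-\vartheta\alpha>\vartheta C/2$ on $(0,\rho)$, and
$C<2$ there.

At $z=\rho$, the series $M(1)$ in $t$ converges absolutely for $|t|\le1$.
By~\eqref{eq:end} its reciprocal is a polynomial, since $G(0,t)$ has degree at most
$k$. This polynomial has no zero in $|t|\le1$, so $M(1)$ converges for
$|t|<\sigma_0$ with some $\sigma_0>1$. Since $M(x)\le M(1)$ coefficientwise,
\eqref{eq:HM} shows that $G(x,\sigma;\rho)$ is bounded in $x$. Put
\[
 Y=t^{-k-1}\exp\Bigl(C-\frac Ct-\int_0^x\Bigl(G-\frac Ct\Bigr)dy\Bigr),\qquad
 D=G-\frac Ct-F(1-Y).
\]
Equations~\eqref{eq:ode} give $D'=(F_+-F)D$. At $x=1$ we have $FY=C/t$
by~\eqref{eq:end}, so $D$ vanishes there. Thus $D=0$ and $F=(G-C/t)/(1-Y)$.
For $t=\sigma$ and $0\le z\le\rho$ we have $G\ge C/\sigma$, and therefore
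$Y\le\sigma^{-2}e^{2-2/\sigma}<1$. So $F(x,\sigma;z)$ is analytic along
$[0,\rho)$ and uniformly bounded there. Its coefficients are nonnegative, and
Pringsheim's theorem finishes the proof.
\end{proof}

Fix $\sigma\in(1,\sigma_0)$. Let $\cX_\sigma$ be the Banach algebra of series
$h=\sum_{q\in\mathbb Z}h_q(x)t^q$ with continuous coefficients and
$\|h\|=\sum\sigma^q\|h_q\|_\infty<\infty$. Inequalities and absolute values are
taken coefficientwise. Each coefficient $[z^nt^q]$ of $B=\cI F$ is nonnegative
and monotone in $x$, so
$\sum_n\rho^n\|[z^n]B\|\le2\sup_xF(x,\sigma;\rho)$. Hence $B$ and $F=zt^ke^B$ are
continuous maps from $|z|\le\rho$ to $\cX_\sigma$, analytic inside the disc.

\subsection{An operator for paths}
For $K\in\cX_\sigma$ put $\cL_Kh=\cI(Kh)$. Regard $h_m(x)$ as the weight of a
\emph{state} $(x,m)$. Then $\cL_K$ performs one \emph{step}. It chooses $q$ with
weight $K_q(x)$ and moves to
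\begin{equation}\label{eq:step}
 (y,\,m+q)\ \text{ if $y>x$ and $m+q\ge1$},\qquad
 (y,\,\min(m+q,-1))\ \text{ if $y<x$}.
\end{equation}
This is Lemma~\ref{lem:branch} along a path. The vertex $x$ receives the
contribution $m$ from its predecessor and carries a tree of charge $q$. Let
$\cL^\circ_K$ be obtained by omitting the steps with $m\ge1$, $q\ge0$, and $y<x$.
Both operators depend linearly and continuously on $K$.

\begin{lemma}\label{lem:PF}
The nonzero spectra of $\cL_K$ and $\cL_K^\circ$ consist of isolated eigenvalues
of finite multiplicity. Suppose that every $K_q$ is positive on $(0,1)$. Then the
spectral radius $\lambda$ of $\cL_K$ is a positive, algebraically simple
eigenvalue. It has an eigenvector $h\ge0$ with $h_m>0$ on $(0,1)$ for $m\ne0$, and
an eigenfunctional $\nu$ that is positive on every nonzero $u\ge0$. The operator
$\cL_K^\circ$ has spectral radius less than $\lambda$, and so does $\cL_{K^*}$ if
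$|K^*|\le K$ and $|K^*|\ne K$.
\end{lemma}

\begin{proof}
Steps between positive values of $m$ increase the label, and steps between
nonpositive values decrease it. Together they form a Volterra operator, whose
$j$th power has norm at most $\|K\|^j/j!$. The other steps form a compact
operator. Indeed, by continuity we may take $K$ to be a Laurent polynomial. These
steps then reach finitely many values of $m$, and the Arzel\`a--Ascoli theorem
applies. The first claim follows from the analytic Fredholm theorem.

The rest is the usual Krein--Rutman argument; see~\cite[Chapter~V]{Sch}. Write
$\cL=\cL_K$. If $u\ge0$ is nonzero, then at each $y\in(0,1)$ some coefficient of
$\cL u$ is positive. So all coefficients of $K\cL u$, and those of $\cL^2u$ with
$m\ne0$, are positive on $(0,1)$. Taking $u=u_1t$ with compact support in $(0,1)$
gives $\cL^2u\ge cu$ with $c>0$, so $\lambda>0$. The spectral radius of a positive
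operator lies in its spectrum, so $\lambda$ is a pole of the resolvent. The
leading Laurent coefficient is a positive operator and supplies $h,\nu\ge0$. The
nonzero functional $\nu\circ\cI$ is bounded in the $L^1$ norms of the
coefficients, so it is given by nonnegative densities. Hence
$\lambda^2\nu(u)=\nu(\cI(K\cL u))>0$.

If $u$ is a real eigenvector for $\lambda$, then $\cL|u|\ge\lambda|u|$, and applying
$\nu$ forces equality. By the positivity of $\cL^2$, one of $|u|\pm u$ vanishes.
So $\nu$ is nonzero on every real eigenvector, which proves simplicity.
Finally, suppose that $\cL^\circ_K$ or $\cL_{K^*}$ has an eigenvector $u$ with
eigenvalue of modulus at least $\lambda$. Then
$\lambda|u|\le\cL^*|u|\le\cL|u|$, where $\cL^*$ stands for $\cL^\circ_K$ or
$\cL_{|K^*|}$. Applying $\nu$ gives equality throughout. So $|u|$ is a multiple of
$h$, which contradicts $\cL^*h\ne\cL h$.
\end{proof}

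The next argument is the standard one for positive systems of equations. For
systems with a compact Jacobian, see Morgenbesser~\cite{Mo}.

\begin{proposition}\label{prop:sing}
The map $z\mapsto F\in\cX_\sigma$ extends analytically to a $\Delta$-domain on
which $1-\cL_F$ is invertible, and near $\rho$ it is an analytic function of
$\eps$. With $h,\nu$ taken for $K=F(\rho)$, there are $\gamma,c>0$ such that
\[
 C=C(\rho)-\gamma\eps+O(\eps^2),\qquad
 (1-\cL_F)^{-1}=\frac c\eps\,h\otimes\nu+O(1).
\]
\end{proposition}

\begin{proof}
Stars realize every charge, so Lemma~\ref{lem:PF} applies to $F(z)$ for
$0<z\le\rho$. Call the spectral radius $\lambda(z)$. We have
\begin{equation}\label{eq:fixed}
 B=\cI(zt^ke^B),
\end{equation}
and the derivative of the right side in $B$ is $\cL_F$. For $0<z<\rho$, apply the
eigenfunctional to $\vartheta B=B+\cL_F\vartheta B$ to get $\lambda(z)<1$. Isolated
eigenvalues vary continuously, so $\lambda(\rho)\le1$.

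For any other $z$ in the closed disc, $|F(z)|\le F(\rho)$. Equality fails, because
$[t^{k-1}]F$ has positive terms in both $z^2$ and $z^3$. By Lemma~\ref{lem:PF},
$1-\cL_{F(z)}$ is invertible, and the implicit function theorem continues $B$
past $z$. If $\lambda(\rho)<1$, it would also continue $C$ past $\rho$, contrary to
Pringsheim's theorem. So $\lambda(\rho)=1$.

Normalize $\nu(h)=1$ and write $B=B(\rho)+sh+u$ with $\nu(u)=0$. The component
of~\eqref{eq:fixed} in $\ker\nu$ determines $u=O(|s|^2+|\eps|^2)$ analytically in
$(s,\eps^2)$. The remaining component is
\[
 \nu(B(\rho))\,\eps^2=\tfrac12b\,s^2+O\bigl((|s|+|\eps|)^3\bigr),\qquad
 b=\nu\bigl(\cI(F(\rho)h^2)\bigr)>0.
\]
As $B$ increases on $(0,\rho)$, it follows that $s$ is analytic in $\eps$, with
$s=-c_1\eps+O(\eps^2)$ and $c_1>0$. Thus $F=F(\rho)(1-c_1\eps h)+O(\eps^2)$, which
gives the expansion of $C$. The simple eigenvalue becomes
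$1-c_1b\eps+O(\eps^2)$, which gives the expansion of the inverse.
\end{proof}

\section{Proof of Theorem~\ref{thm:genus}}\label{sec:genus}
Give a graph the weight $1/\prod m_{uv}!$, where the $m_{uv}$ are its edge
multiplicities. Let $Z_g$ be the weighted exponential generating function of
feasible graphs of genus $g$, so that $\vartheta Z_0=C$. We consider unmarked
graphs of genus $g\ge2$, graphs of genus one with one marked vertex, and trees
with two or three distinct, numbered marked vertices.

\subsection{Cutting the core}
The \emph{core} is what remains after repeatedly deleting unmarked leaves. Each
core vertex $v$ carries a rooted tree. The graph is feasible exactly when these
trees are admissible and the core has a positive weighting with $\divw(v)\le q_v$,
where $q_v$ is the charge of the tree at $v$. A core vertex of real label $x$ and
charge $q$ thus has weight $F_q(x)=[t^q]F$.

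A \emph{joint} is an unmarked core vertex with $q_v\ge0$ and exactly two core
edges, both entering it. Its inequality holds automatically, and its total weight
is $C$. Replace every joint by two leaves, called \emph{terminals}. The core
falls into \emph{pieces}, and it is feasible if and only if each piece is. The
\emph{type} of a piece records its genus, its marks, and its number of
terminals. For a given type, let $P(x_1,\ldots,x_p;z)$ be the generating function
of feasible pieces with numbered terminals of labels $x_1,\ldots,x_p$. Terminals
are given weight $1$ and charge $0$.

\begin{lemma}\label{lem:pieces}
Each $P$ is analytic on a $\Delta$-domain and continuous at $\rho$, as a map to
the bounded functions on $[0,1]^p$.
\end{lemma}

\begin{proof}
Put $K_q(x)=\tau^{|q|}\sup_{z\in\Delta}|F_q(x;z)|$. By
Proposition~\ref{prop:sing} for two radii on either side of $\sigma$, the numbers
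$\sigma^q|F_q|$ decay exponentially in $|q|$, uniformly in $x$ and $z$. Hence
$K\to F(\rho)$ in $\cX_\sigma$ as $\tau\downarrow1$ and the outer radius of $\Delta$
decreases to $\rho$. By Lemma~\ref{lem:PF} we may fix $\tau>1$ and $\Delta$ so that
$\cL_K^\circ$ has spectral radius less than $1$.

The \emph{nodes} of a piece are its terminals, its marked vertices, and its
vertices of degree at least three. A piece of given type has one of finitely many
shapes, each consisting of nodes joined by some number $d$ of paths. Fix a shape
and a direction of travel on each path $e$. Give the weight of an edge a plus
sign if the labels increase in that direction, and a minus sign otherwise.

Consider a feasible weighting and put $N=\sum_v|q_v|$. Summing the divergences
over an initial segment of the vertices shows that no weight exceeds $N$. Let
$m_e$ be the signed weight of the first edge of $e$. Starting from $m_e$, perform
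the step~\eqref{eq:step} at each inner vertex of $e$, ending with a value $m_e'$.
By induction the current value has the sign of the current signed weight and is
at least as large. So every step is allowed, and it belongs to $\cL^\circ$ because
the path has no joint. Adding the inequalities at the nodes gives
$\sum_e(m_e-m_e')\le\sum_{\text{nodes}}q_v$. The indicator of feasibility is
therefore at most
\[
 \sum_{(m_e)}\tau^{\,N-\sum_e|m_e|/d}
 \prod_{\text{nodes}}\sigma^{q_v}\prod_e\sigma^{m_e'-m_e},
\]
summed over the $(m_e)\in\mathbb Z^d$ for which all steps belong to $\cL^\circ$.

The factor $\tau^N$ is absorbed on replacing $|F|$ by $K$. For fixed $m_e$ and
fixed labels of the nodes, the paths with $j$ inner vertices then contribute at
most $\sigma^{-m_e}\|(\cL_K^\circ)^jt^{m_e}\|\le\|(\cL_K^\circ)^j\|$. Each node
contributes at most $\max(1,\|K\|)$. Both $\sum_m\tau^{-|m|/d}$ and
$\sum_j\|(\cL_K^\circ)^j\|$ are finite. So the series for $P$, arranged by shape
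and path lengths, converges uniformly on $\Delta\cup\{\rho\}$. Its terms are
multilinear in $F$, and the same estimate bounds them in the norm
$\sum\tau^{|q|}\sigma^q\|F_q\|_\infty$. For $\tau$ close to $1$ they are therefore
analytic on $\Delta$ and continuous at $\rho$.
\end{proof}

\subsection{Assembling the pieces}
A \emph{link} is an unmarked piece of genus zero with two terminals. A
\emph{strand} is an alternating sequence of joints and links that begins and ends
with a joint. Strands with end labels $x,y$ have generating function
$C\delta(x-y)+R(x,y)$, where the first term accounts for a single joint.
Lemma~\ref{lem:branch} gives
\[
 R(x,y)=C^2\sum_{m\ge1}
 \Bigl[(1-\cL_F)^{-1}\,\cI\bigl(Ft^{-1}\mathbf 1_{[0,x]}\bigr)\Bigr]_m(y).
\]
By Proposition~\ref{prop:sing}, $\eps R$ tends to a product of a nonnegative
function of $x$ and one of $y$. Reversing strands shows that $R$ is symmetric.
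Thus, for a bounded function $\psi$,
\begin{equation}\label{eq:R}
 R(x,y)=\frac{\psi(x)\psi(y)}{\eps}+O(1)\qquad\text{uniformly in }x,y.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Replace each maximal strand by an edge, and each piece other than a link by a
vertex that remembers its type. The result is a connected multigraph $\Gamma$,
with loops allowed, whose unmarked vertices of genus zero have degree at least
three. Only finitely many $\Gamma$ occur for a given genus and number of marks.
The contribution of $\Gamma$ is $1/|\operatorname{Aut}\Gamma|$ times the integral
of the product of the functions $P$ at its vertices and the kernels $C\delta+R$
on its edges. Here automorphisms act on half-edges. By Lemma~\ref{lem:pieces}
and~\eqref{eq:R}, this contribution is analytic on a $\Delta$-domain and is
$O(|\eps|^{-d})$ if $\Gamma$ has $d$ edges.

At $z=\rho$, integrate $P$ against $\psi$ in every variable. Call the result $u$
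for the type of genus zero with one mark and one terminal, and $v$ for the unmarked
type of genus zero with three terminals. The $\Gamma$ with the most edges are a
single edge for trees with two marks, a star for trees with three marks, and a
loop with a pendant edge for genus one. For $g\ge2$ they are the cubic
multigraphs with $3g-3$ edges. Up to terms of smaller order,
\[
 z^2\frac{d^2Z_0}{dz^2}=\frac{u^2}{\eps},\qquad
 z^3\frac{d^3Z_0}{dz^3}=\frac{u^3v}{\eps^3},\qquad
 \vartheta Z_1=\frac{uv}{2\eps^2},\qquad
 Z_g=\frac{\mu_g\,v^{2g-2}}{\eps^{3g-3}},
\]
where $\mu_g=\sum1/|\operatorname{Aut}\Gamma|$ over connected cubic multigraphs of
genus $g$. The expansion of $C=\vartheta Z_0$ now forces $u^2=\gamma/2$ and
$u^3v=\gamma/4$. Hence $uv=1/2$ and $v^2=1/(2\gamma)$. With $\beta=\gamma/\sqrt2$,
\begin{equation}\label{eq:Zg}
 C-C(\rho)\sim-\beta\sqrt2\,\eps,\qquad
 \vartheta Z_1\sim\frac1{4\eps^2},\qquad
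 Z_g\sim\frac{\beta^{1-g}\mu_g}{(\sqrt2\,\eps)^{3g-3}}.
\end{equation}
The generating functions of the $c_{n,g}$ satisfy the same three relations with
$\rho=1/e$ and $\beta=1$; see~\cite{Wr,JKLP}. The transfer theorem
gives~\eqref{eq:asym} for the weighted count.

Retaining only the leading $\Gamma$, and only the term $R$ on each edge, does not
change~\eqref{eq:Zg}. The graphs retained are simple, since each cycle contains
two nonadjacent joints. So the other graphs have negligible total weight. Each
weight is at least $1/(g+1)!$, so their number is negligible too. This
proves~\eqref{eq:asym}, with or without multiple edges.

We next identify the constants, using $\vartheta C\sim\gamma/(2\eps)$. For $k=1$,
equation~\eqref{eq:Ap} reads $C^2e^{-C}=z^2e^z$, so $(2/C-1)\vartheta C=2+z$.
Letting $z\to\rho$ gives $C(\rho)=2$ and $\gamma^2=4(2+\rho)$, as required. For
$k\ge2$, Stirling's formula shows that $\Lambda$ is analytic along $[0,k+1)$, an
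interval containing $C(\rho)$. By~\eqref{eq:Ceq}, $\Theta(C)=\log z$ and
$\Theta'(C)\vartheta C=1$ on $(0,\rho)$. Hence $C(\rho)=u_k$ and
$-\Theta''(u_k)\gamma^2/2=1$.

It remains to treat alternating graphs. Their core sinks and sources have the
weights $U$ and $L$ of~\eqref{eq:UL} with $p=1$. By Theorem~\ref{thm:bij},
$U=C-a$ and $L=a+z$ for $k=1$, so these extend to a $\Delta$-domain. Call every
unmarked core sink of degree two a joint. A path without joints has at most one
inner vertex, so Lemma~\ref{lem:pieces} is immediate. In place
of~\eqref{eq:fixed}, the function $B(x)=\int_0^xL\,dy$ satisfies
\[
 B(x)=\int_0^xz\exp\Bigl(\int_y^1ze^{B(s)}ds\Bigr)dy,
 \quad\text{with derivative}\quad
 (\cL h)(x)=\int_0^xL(y)\int_y^1U(s)h(s)\,ds\,dy.
\]
This operator is compact on $C[0,1]$. Its kernel is positive on $(0,1)^2$ for
$0<z\le\rho$, and on the closed disc its modulus is maximal only at $z=\rho$.
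The second derivative in $B$ is positive as well. Thus the proofs of
Lemma~\ref{lem:PF} and Proposition~\ref{prop:sing} give the same form of
expansion for $(1-\cL)^{-1}$. Strands now have generating function
$U(x)\delta(x-y)+R(x,y)$, where
\[
 R(x,y)=U(x)U(y)\bigl[(1-\cL)^{-1}B(\min(x,\cdot))\bigr](y),
\]
so~\eqref{eq:R} holds again, and with it~\eqref{eq:Zg}. The constants $\rho$ and
$\beta$ depend only on the series of genus zero, which is the same for the two
families. This proves~\eqref{eq:alt}.
\end{proof}

Our result in positive genus is only asymptotic, and we leave open an exact
formula for $f^{(k)}_{n,g}$ when $g\ge1$. Negative bounds, which occur for some
other toric surfaces, also lie outside Theorem~\ref{thm:bounds}.

\end{document}
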